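\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bA{\mathbb A}\def\bF{\mathbb F}\def\bQ{\mathbb Q}
\def\bR{\mathbb R}\def\bZ{\mathbb Z}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}
\def\cM{\mathcal M}\def\cO{\mathcal O}
\def\Zh{\widehat Z}\def\ul{\underline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Non-abelian zeta functions and Painlev\'e equations]
{Stable pairs, non-abelian zeta functions of curves and discrete Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

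\begin{abstract}
We show that the motives of the moduli spaces of stable pairs and the non-abelian zeta functions of a curve, taken in all ranks at once, are governed by explicit nonlinear equations. The generating series of stable pairs satisfies a deformed quantum Serre relation, which is the same for all curves and determines the series from its rank one part. The non-abelian zeta functions of a curve of genus $g$ come from a discrete isomonodromic system of order $2g-2$, whose only input is the Weil polynomial. In genus one this system is the recursion of Weng and Zagier. In genus two it is the discrete Painlev\'e~V equation. For $g\ge2$ we prove that the order $2g-2$ is generically minimal and that no universal linear recursion exists.
\end{abstract}

\maketitle

\section{Introduction}
We study two families of invariants of a smooth projective curve $X$ of genus $g$.
The first consists of the motives of the moduli spaces of stable pairs. Thaddeus \cite{Th} treated rank two. Mozgovoy and Reineke \cite{MR} treated every rank, by a wall-crossing formula that reduces the problem to Zagier's solution \cite{Za} of the Harder--Narasimhan recursion \cite{HN,AB}. In rank $r$ their answer is a sum over all compositions of $r-1$.

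The second family consists of Weng's non-abelian zeta functions \cite{We}. Over a finite field $\bF_q$ they are
\[Z_{X,r}(t)=\sum_{n\ge0}\sum_E\frac{q^{h^0(X,E)}-1}{|\Aut E|}\,t^n,\]
where $E$ runs through the semistable bundles of rank $r$ and degree $nr$. These functions were also written in \cite{MR} as sums over compositions, and Weng and Zagier \cite{WZ2} used this to prove the special uniformity conjecture.

For elliptic curves there is a much simpler description. Let $\cM(r,d)$ be the stack of semistable bundles of rank $r$ and degree $d$, and put
\[\beta(x)=1+\sum_{r\ge1}q^{(1-g)\binom r2}[\cM(r,0)]x^r,\qquad k(x)=\frac{\beta(qx)}{\beta(x)}.\]
Weng and Zagier \cite{WZ1} proved that for $g=1$ the coefficients of $\beta$ satisfy a three-term recursion, which says that $k(x)$ is the zeta function $Z_X(x)$. This recursion controls all the $Z_{X,r}$ and is the basis of their proof of the Riemann hypothesis for them. We find the equations that replace it in higher genus, and we find a closed equation for stable pairs.

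We begin with pairs. Let $q$ be the Lefschetz motive and write
$Z_X(z)=P(z)/((1-z)(1-qz))$. We use series in two variables $x,z$ with a twisted product such that $x\circ z=q^2z\circ x$. Let $\sigma$ be the automorphism $x\mapsto qx$ and let $\theta$ be the automorphism $z\mapsto z/q$. For $\tau\in\bR$, let $M^-_\tau(r,d)$ be the moduli space of $(\tau-\varepsilon)$-stable pairs, where $0<\varepsilon\ll1$, and put
\[\mathfrak p_\tau=1+\sum_{r\ge1,\,d}q^{(1-g)\binom r2+(r-1)\chi}[M^-_\tau(r,d)]z^\chi x^r,\qquad \chi=d+(1-g)r.\]

\begin{theorem}\label{intro1}
Let $\tau>2g-2$ and $\nu=\tau+1-g$. The equation
\begin{multline}\label{serre}
J\circ\sigma J\circ\sigma^2L-(1+q)\,J\circ\sigma L\circ\theta\sigma J+q\,L\circ\theta J\circ\theta\sigma J\\
=-q^{-1}(q-1)^2\,L\circ z
\end{multline}
has exactly one solution $J=z+\sum_{r\ge0}j_rz^{\lceil r\nu\rceil}x^r$, $L=\sum_{r\ge0}L_r(z)x^r$ such that the $L_r$ are Laurent polynomials and
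\[j_0=L_0=1,\qquad j_1=q^{\lceil\nu\rceil}[\Jac X],\qquad L_1=\sum_{0\le d<\tau}[S^dX]z^{d+1-g}.\]
For this solution $L=\mathfrak p_\tau$.
\end{theorem}

Equation \eqref{serre} depends neither on $X$ nor on $\tau$. Theorem \ref{th:serre} covers all $\tau\in\bR$.

For the non-abelian zeta functions we obtain a system with finitely many degrees of freedom. Write
\[\bar f=f(qx,z),\qquad \ul f=f(x/q,z),\qquad f^*=f(x,1/qz).\]
Products without the sign $\circ$ are commutative.

\begin{theorem}\label{intro2}
Let $g\ge1$. The equations
\begin{equation}\label{system}
k\,U\bar U-VV^*=xz^{-g}P(z),\qquad \bar V+qzV^*=(1+qz)\bar U
\end{equation}
have exactly one solution in power series $k=1+O(x)$, $U=U^*=-1+O(x)$, $V=-1+O(x)$ such that $k$ is independent of $z$ and the coefficients of $U,V$ are Laurent polynomials in $z$. For this solution $k=\beta(qx)/\beta(x)$. If $g\ge2$, then $U$ involves only $z^{1-g},\dots,z^{g-1}$ and $V$ involves only $z^{2-g},\dots,z^g$.
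\end{theorem}

The first equation says that $\left(\begin{smallmatrix}U&V^*\\V&k\bar U\end{smallmatrix}\right)$ is a Hermitian form whose discriminant is the Weil polynomial of $X$, up to a monomial. The second makes the passage from $x$ to $qx$ a twisted step of Gauss reduction. This step is a discrete isomonodromic deformation (Proposition \ref{pr:lax}). All the functions $Z_{X,r}$ can be read off from $U$ and $V$ (Theorem \ref{th:zeta}).

For $g=1$ the solution is $U=x-1$, $V=qxz-1$, and \eqref{system} gives the Weng--Zagier identity $k=Z_X(x)$. For $g=2$ we get a Painlev\'e equation.

\begin{theorem}\label{intro3}
Let $X$ be a curve of genus two over $\bF_q$. Write
$P(z)=\prod_{i=1}^2(1-\alpha_iz)(1-qz/\alpha_i)$ and $\gamma=\alpha_1\alpha_2$. The equation
\begin{equation}\label{painleve}
(y\bar y-\gamma)(y\ul y-\gamma)=\frac{(y-\alpha_1)(y-\alpha_2)(y+1)(y+\gamma)}{1+y^2/q\gamma x}
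\end{equation}
has exactly one nonzero power series solution $y(x)$ with $y(0)=0$, and
\begin{equation}\label{k via y}
\frac{\beta(qx)}{\beta(x)}=\frac{(\gamma+\bar y)(1+\ul y)}{(\gamma+y)(1+y)}\Big(1+\frac{y^2}{q\gamma x}\Big).
\end{equation}
The same holds for the Hodge and Poincar\'e series of a complex curve of genus two.
\end{theorem}

Equation \eqref{painleve} is the discrete Painlev\'e~V equation of Ramani, Grammaticos and Hietarinta \cite{RGH}, with parameters given by the Frobenius eigenvalues (see Remark \ref{rk:standard}). Our last result shows that these equations cannot be replaced by linear ones, nor by equations of lower order.

\begin{theorem}\label{intro4}
Let $g\ge2$.
\begin{enumerate}
\item Specialize motives to Poincar\'e series, so that $q=v^2$ and $P(z)=(1-vz)^{2g}$. Then $\beta(x)$ satisfies no nontrivial linear $q$-difference equation over $\bQ(v,x)$.
\item Let $q$ and the free coefficients $p_1,\dots,p_g$ of $P$ be indeterminates. Then $k(x),k(qx),\dots,k(q^{n-1}x)$ are algebraically independent over $\bQ(q,p_1,\dots,p_g,x)$ if and only if $n\le2g-2$.
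\end{enumerate}
\end{theorem}

Theorems \ref{intro2}--\ref{intro4} concern integral slopes only, and we make no claim about the zeros of $Z_{X,r}$.

The proofs rest on one observation. After summation over the degree, the series counting bundles with Harder--Narasimhan slopes $\ge\tau$ has rational coefficients in $z$, and their residues satisfy conditions that do not involve $\tau$. These conditions define a space $W$. Siegel's formula and the functional equation of $Z_X$ imply that $W$ is preserved by two difference operators and carries a Hermitian pairing without poles. The operators give \eqref{serre} and the pairing gives \eqref{system}.

The techniques come from integrable systems. Residue conditions of this kind describe solitons \cite{SW}. Deriving a string equation from two operators that preserve a subspace is the idea of Kac and Schwarz \cite{KS}. The equations \eqref{system} are analogous to the Laguerre--Freud equations of semi-classical orthogonal polynomials \cite{Wi,WO}. Apart from \cite{WZ1}, the closest earlier result on moduli spaces that we know is due to Astruc, Chapoton, Martinez and Reineke \cite{ACMR}. They obtained $q$-difference equations for the Kronecker moduli of central slope by means of reflection functors.

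\section{Preliminaries}
Over an algebraically closed field of characteristic zero, $[\,\cdot\,]$ denotes the class in the Grothendieck ring $R$ of stacks with affine stabilizers. Over $\bF_q$ it denotes the number of points weighted by $1/|\Aut|$, and $R=\bQ$. In both cases $q$ and all $q^n-1$, $n\ge1$, are invertible in $R$.

\subsection{Zeta function}\label{sec:zeta}
We have $P(z)=\sum_{i=0}^{2g}p_iz^i$ with $p_0=1$, $p_{2g-i}=q^{g-i}p_i$ and $P(1)=[\Jac X]$. Put
\[\Zh(z)=z^{1-g}Z_X(z),\qquad b_r=\frac{P(1)}{q-1}\prod_{i=1}^{r-1}\Zh(q^i).\]
By Siegel's formula, $q^{(g-1)\binom r2}b_r$ is the class of the stack of all bundles of rank $r$ and given degree. If $f$ has at most a simple pole at $z=q^{-j}$, let $\res_jf$ be the value of $(1-q^jz)f$ at this point. Then
\begin{equation}\label{basic}
\Zh(1/qz)=\Zh(z),\qquad b_{j+1}=b_j\Zh(q^j),\qquad \res_1\Zh=-\res_0\Zh=b_1.
\end{equation}
The leading term of $\Zh$ is $z^{1-g}$ at $z=0$ and $(qz)^{g-1}$ at $z=\infty$.

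The series constructed in Sections \ref{sec:W}--\ref{sec:herm} have expansions at $z=0$ with coefficients in $\bZ[q^{\pm1},(q^n-1)^{-1}:n\ge1][p_1,\dots,p_g]$. It is therefore enough to prove identities between them over the field of rational functions $K=\bQ(q,p_1,\dots,p_g)$. Uniqueness statements will be proved over $R$.

\subsection{Quantum torus}
Let $\bA=K[z^{\pm1}][[x]]$, with the product
\[a(z)x^m\circ c(z)x^n=a(z)c(q^{2m}z)x^{m+n}.\]
The same rule defines products on $K(z)[[x]]$, $K((z))[[x]]$ and $K((z^{-1}))[[x]]$. Expansion at $z=0$ and expansion at $z=\infty$ are ring homomorphisms. Given $\tau\in\bR$, put $\nu=\tau+1-g$ and define the \emph{weight} of $z^nx^r$ to be $n-r\nu$. The weight is additive under $\circ$ and is preserved by $\sigma$ and $\theta$.

\subsection{Zagier formula}
Let $\cM_{\ge\tau}(r,d)$ be the stack of bundles all of whose Harder--Narasimhan slopes are $\ge\tau$. With $\chi=d+(1-g)r$, put
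\[\psi_\tau=1+\sum_{r\ge1,\,d\ge r\tau}q^{(1-g)\binom r2+r\chi}[\cM_{\ge\tau}(r,d)]z^\chi x^r=\sum_{r\ge0}\psi_{\tau,r}(z)x^r.\]
Zagier's formula (\cite[Theorem 3]{Za}, in the form of \cite[\S6]{MR}), applied after twisting by a line bundle of degree $1-g$, states that for $d\ge r\tau$
\[q^{(1-g)\binom r2}[\cM_{\ge\tau}(r,d)]=\sum_{r_1+\dots+r_l=r}b_{r_1}\cdots b_{r_l}\,q^{-(r-r_1)\chi}
\prod_{i=1}^{l-1}\frac{q^{(r_i+r_{i+1})\lceil r_{>i}\nu\rceil}}{1-q^{r_i+r_{i+1}}},\]
where $r_{>i}=r_{i+1}+\dots+r_l$. Summing over $\chi\ge\lceil r\nu\rceil$ and separating the part $j=r_1$, we get
\begin{equation}\label{psi}
\psi_{\tau,r}(z)=\sum_{j=1}^rb_j\,\psi_{\tau,r-j}(q^j)\,\frac{(q^jz)^{\lceil r\nu\rceil}}{1-q^jz}\qquad(r\ge1).
\end{equation}
Thus $\psi_\tau\in K(z)[[x]]$. Its expansion at $0$ contains only weights $\ge0$. The expansion of $\psi_\tau-1$ at $\infty$ contains only weights $<0$.

\subsection{Wall-crossing}
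A pair $(E,s)$, with $E$ a bundle and $0\ne s\in H^0(X,E)$, is $(\tau-\varepsilon)$-stable if $\mu(F)<\tau$ for every nonzero subbundle $F\subseteq E$, and $\mu(E/F)\ge\tau$ for every proper subbundle $F$ containing $s$. The wall-crossing formula
$\mathfrak f_{\tau_-}=(\mathfrak u_{\ge\tau}^{-1}\circ\mathfrak f_\infty\circ\mathfrak u_{\ge\tau})|_{\mu<\tau}$
of \cite[\S5]{MR} takes the form
\begin{equation}\label{wc}
\mathfrak p_\tau-1=\big(\psi_\tau^{-1}\circ\Zh(z)x\circ\theta\psi_\tau\big)_{<0},
\end{equation}
where $(\cdot)_{<0}$ is the part of negative weight of the expansion at $0$. To translate, adjoin a symbol $T$ with $T\circ f=\theta f\circ T$ and replace the monomials of \cite{MR} according to
\[(-q^{1/2})^{\chi}x^{(r,d,0)}\mapsto q^{r\chi}z^\chi x^r,\qquad x^{(r,d,1)}\mapsto q^{(r-1)\chi}z^\chi x^r\circ T.\]
This respects all products in the formula. It sends $\mathfrak u_{\ge\tau}$, $\mathfrak f_\infty$ and $\mathfrak f_{\tau_-}$ to $\psi_\tau$, $\Zh(z)x\circ T$ and $(\mathfrak p_\tau-1)\circ T$.

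\section{Residue conditions}\label{sec:W}
We view $f\in K(z)[[x]]$ as a function $f(x,z)$, and omit the first argument when it is $x$. Statements about poles and values are meant coefficientwise.

\subsection{The space $W$}
\begin{definition}
Let $W$ consist of those $f\in K(z)[[x]]$ whose poles outside $\{0,\infty\}$ are simple, lie among the points $q^{-j}$ with $j\ge1$, and satisfy
\[\res_jf=b_jx^jf(q^j)\qquad\text{for all }j\ge1.\]
\end{definition}

\begin{lemma}\label{lm:W}
\begin{enumerate}
\item For every $\tau$ we have $W=\psi_\tau\circ\bA$.
\item If $f\in W$ is regular at $0$ and $\infty$ and vanishes at one of these points, then $f=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The lowest nonzero $x$-coefficient of an element of $W$ has zero residues, so it is a Laurent polynomial. This proves (2).

We have $\psi_\tau\in W$ by \eqref{psi}. If $f\in W$, then $f\circ x=xf$ and $f\circ z^{\pm1}=z^{\pm1}f(q^{\pm2}x,z)$ lie in $W$, the latter because $q^{\mp j}q^{\pm2j}=q^{\pm j}$. As $W$ is $x$-adically closed, it contains $\psi_\tau\circ\bA$. Conversely, if $f\in W$ has lowest term $a(z)x^n$, then $f-\psi_\tau\circ a(z)x^n$ lies in $W$ and has higher order. Iterating gives (1).
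\end{proof}

\subsection{Two operators and a pairing}
For $f,h\in W$ put $f^+(z)=x\Zh(z)f(qz)$ and $f^-(z)=f(z/q)$, and define
\[\Lambda f=(1+z)\bar f,\qquad Hf=f^++f^-,\]
\[\langle f,h\rangle=x\Zh(z)f(qz)h(1/z)-f(1/qz)h(z).\]

\begin{proposition}\label{pr:key}
The operators $\Lambda$ and $H$ preserve $W$. For $f,h\in W$ we have $\langle f,h\rangle\in K[z^{\pm1}][[x]]$ and $\langle f,h\rangle^*=\langle h,f\rangle$.
\end{proposition}
\begin{proof}
First,
$\res_j\Lambda f=(1+q^{-j})b_j(qx)^j\bar f(q^j)=b_jx^j(\Lambda f)(q^j)$, so $\Lambda f\in W$.

Outside $\{0,\infty\}$ the functions $f^\pm$ have at most simple poles, at the points $q^{-j}$ with $j\ge0$. For $j\ge1$ we have
\begin{equation}\label{respm}
\begin{aligned}
\res_jf^+&=b_jx^jf(q^{j-1})=b_jx^jf^-(q^j),\\
\res_jf^-&=b_{j+1}x^{j+1}f(q^{j+1})=b_jx^jf^+(q^j).
\end{aligned}
\end{equation}
In the first line we used $\res_1\Zh=b_1$ for $j=1$, and $\Zh(q^{-j})b_{j-1}=\Zh(q^{j-1})b_{j-1}=b_j$ for $j\ge2$; see \eqref{basic}. At $z=1$ the poles cancel, because $\res_0f^-=b_1xf(q)=-\res_0f^+$. Hence $Hf\in W$.

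The symmetry of the pairing follows from the functional equation of $\Zh$. Its possible poles outside $\{0,\infty\}$ lie in $q^{\bZ}$, and the involution $*$ exchanges $q^{j-1}$ and $q^{-j}$. So it suffices to consider $z=q^{-j}$ with $j\ge1$. Write
$\langle f,h\rangle=f^+(z)h(1/z)-f^-(1/z)h(z)$. The factors $h(1/z)$ and $f^-(1/z)$ are regular at this point. By \eqref{respm}, both terms have residue $b_jx^jf^-(q^j)h(q^j)$, so there is no pole.
\end{proof}

\section{Serre relation}
The next identity is one of the relations of the Askey--Wilson algebra \cite{Zh}, written without square roots of $q$ and $z$.

\begin{lemma}\label{lm:AW}
For $f\in W$ we have
\[\big(\Lambda^2H-(1+q)\Lambda H\Lambda+qH\Lambda^2\big)f=-(q-1)^2H(f\circ z).\]
\end{lemma}
\begin{proof}
The difference of the two sides is a combination of $x\Zh(z)f(q^2x,qz)$ and $f(q^2x,z/q)$. The coefficients are
\begin{gather*}
q^2(1+z)^2-q(1+q)(1+z)(1+qz)+q(1+qz)^2+(q-1)^2qz,\\
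(1+z)^2-(1+q)(1+z)(1+z/q)+q(1+z/q)^2+(q-1)^2z/q,
\end{gather*}
and both vanish.
\end{proof}

By Lemma \ref{lm:W} and Proposition \ref{pr:key}, the elements
\[J_\tau=\psi_\tau^{-1}\circ(1+z)\circ\sigma\psi_\tau,\qquad
L_\tau=\psi_\tau^{-1}\circ(1+\Zh(z)x)\circ\theta\psi_\tau\]
lie in $\bA$, since $\Lambda\psi_\tau=\psi_\tau\circ J_\tau$ and $H\psi_\tau=\psi_\tau\circ L_\tau$. Modulo $x^2$, formula \eqref{psi} gives
\begin{equation}\label{initial}
J_\tau\equiv1+z+P(1)(qz)^{\lceil\nu\rceil}x,\qquad
L_\tau\equiv1+\Big(\Zh(z)-b_1\sum_{n\ge\nu}(q^n-1)z^n\Big)x.
\end{equation}

\begin{theorem}\label{th:serre}
Let $\tau\in\bR$.
\begin{enumerate}
\item The pair $(J_\tau,L_\tau)$ is the unique solution of \eqref{serre} in $R[z^{\pm1}][[x]]$ that satisfies \eqref{initial} and has $J=z+\sum_{r\ge0}j_rz^{\lceil r\nu\rceil}x^r$ with $j_r\in R$.
\item We have $\mathfrak p_\tau=1+(L_\tau)_{<0}$. If $\tau>2g-2$, then $\mathfrak p_\tau=L_\tau$.
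\end{enumerate}
\end{theorem}
\begin{proof}
An element of $\bA$ coincides with both of its expansions. Expanding $J_\tau-z$ at $0$ shows that it contains only weights $\ge0$. Expanding it at $\infty$ shows that it contains only weights $<1$. So $J_\tau$ has the required form.

For $p\in\bA$ we have $\Lambda(\psi_\tau\circ p)=\psi_\tau\circ J_\tau\circ\sigma p$ and $H(\psi_\tau\circ p)=\psi_\tau\circ L_\tau\circ\theta p$. Apply Lemma \ref{lm:AW} to $f=\psi_\tau$ and cancel $\psi_\tau$ on the left. The result is \eqref{serre}.

Suppose that two solutions agree modulo $x^n$, where $n\ge2$. Let $a(z)$ and $c(z)$ be the differences of the coefficients of $x^n$ in $J$ and in $L$. Modulo $x$ we have $J=1+z$ and $L=1$. Subtracting the coefficients of $x^n$ in \eqref{serre} and dividing by the unit $q^n-q$ gives
\[(q^n-1)(1-q^nz)(1-q^{n-1}z)\,c(z)+(1-q^{n-1}z)\,a(z)-(1-q^nz)\,a(z/q)=0.\]
Setting $z=q^{-n}$ gives $a(q^{-n})=0$. Since $a$ is a monomial, $a=0$, and then $c=0$. This proves (1).

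The expansion of $\psi_\tau^{-1}\circ\theta\psi_\tau$ at $0$ has no terms of negative weight, so \eqref{wc} gives $\mathfrak p_\tau=1+(L_\tau)_{<0}$. If $\tau>2g-2$, then $\nu>g-1$, and the expansion of $\Zh(z)x$ at $\infty$ contains only negative weights. The same is then true of $L_\tau-1$, which proves (2).
\end{proof}

Theorem \ref{intro1} follows, because $M^-_\tau(1,d)=S^dX$ for $0\le d<\tau$ and this space is empty for all other $d$.

\section{Hermitian forms}\label{sec:herm}
From now on $g\ge1$ and $\psi=\psi_{g-1}$, so that $\nu=0$. Formula \eqref{psi} becomes
\begin{equation}\label{psi0}
\psi(z)=1+\sum_{j\ge1}\frac{b_jx^j\psi(q^j)}{1-q^jz}.
\end{equation}
A bundle of slope $\tau$ with all Harder--Narasimhan slopes $\ge\tau$ is semistable. Therefore $\psi(0)=\beta$, while $\psi(\infty)=1$. We put $k=\bar\beta/\beta$.

\subsection{Three-term relation}
\begin{lemma}
We have
\begin{gather}
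z\,\psi(q^2x,z)=(1+z)\bar\psi(z)-k\psi(z),\label{three}\\
z\,\bar\psi(z)\psi(1/z)-\psi(z)\bar\psi(1/z)=(z-1)\beta.\label{wronski}
\end{gather}
\end{lemma}
\begin{proof}
The element $\Lambda\psi-\psi\circ z-k\psi$ of $W$ is regular at $\infty$ and vanishes at $0$. It is zero by Lemma \ref{lm:W}, which proves \eqref{three}. Let $w$ be the left side of \eqref{wronski}. Applying \eqref{three} at $z$ and at $1/z$ gives $\bar w=kw$. Hence $w/\beta$ is invariant under $x\mapsto qx$, so it equals its constant term $z-1$.
\end{proof}

\begin{remark}
Let $m(x)=\sum_{r\ge1}q^{(1-g)\binom r2}[\cM(r,1)]x^r$. Harder--Narasimhan filtrations give $\psi=\beta\,(1+z\bar m+O(z^2))$, and \eqref{three} then gives $k=1+\bar m-m$. Thus
\[k(x)=1+\sum_{r\ge1}q^{(1-g)\binom r2}[\mathbb P^{r-1}][M(r,1)]x^r,\]
where $M(r,1)$ is the smooth projective moduli space of stable bundles of degree one. So our equations also determine the motives of these varieties.
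\end{remark}

\subsection{Reduction}
Define $U$ and $V$ by
\begin{align*}
\beta U&=x\Zh(z)\psi(qz)\psi(1/z)-\psi(1/qz)\psi(z),\\
\beta V&=qxz\Zh(z)\bar\psi(qz)\psi(1/z)-\bar\psi(1/qz)\psi(z).
\end{align*}
Then $\beta U=\langle\psi,\psi\rangle$ and $(1+1/qz)\beta V=\langle\Lambda\psi,\psi\rangle$. The expression defining $V$ is regular at $z=-1/q$. By Proposition \ref{pr:key}, the coefficients of $U$ and $V$ are therefore Laurent polynomials, and $U^*=U$. Both series are $-1$ modulo $x$. For $g\ge2$, the leading terms at $\infty$ and at $0$ show that
\begin{equation}\label{shape}
\begin{aligned}
U&=x(qz)^{g-1}+\dots+xz^{1-g},\\
V&=x(qz)^g+\dots+(qxk-\delta_{g,2})z^{2-g}.
\end{aligned}
\end{equation}
For $g=1$ they show that $U=x-1$ and $V=qxz-1$.

\begin{proof}[Proof of Theorem \ref{intro2}]
The definitions of $U$, $V^*$, $V$ and $\bar U$ can be written as
\begin{multline}\label{gram}
\beta\begin{pmatrix}U&V^*\\V/qz&k\bar U/qz\end{pmatrix}\\
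=\begin{pmatrix}\psi(qz)&\psi(1/qz)\\ \bar\psi(qz)&\bar\psi(1/qz)/qz\end{pmatrix}
\begin{pmatrix}x\Zh(z)&0\\0&-1\end{pmatrix}
\begin{pmatrix}\psi(1/z)&\bar\psi(1/z)/z\\ \psi(z)&\bar\psi(z)\end{pmatrix}.
\end{multline}
By \eqref{wronski}, the outer matrices on the right have determinants $\beta(1-qz)/qz$ and $\beta(z-1)/z$. Taking determinants gives the first equation of \eqref{system}. Applying \eqref{three} at $qz$ and at $1/qz$, we get
\[\bar\beta\big((1+qz)\bar U-\bar V\big)
=qxk\Zh(z)\psi(qz)\bar\psi(1/z)-qzk\,\psi(1/qz)\bar\psi(z)=qz\bar\beta V^*.\]
This is the second equation.

It remains to prove uniqueness. Suppose that two solutions agree modulo $x^n$, where $n\ge1$. Let $c,u,w$ be the differences of the coefficients of $x^n$ in $k,U,V$. With $s=qz$, so that $ss^*=q$, the equations \eqref{system} give
\[c-(1+q^n)u+w+w^*=0,\qquad q^nw+sw^*=q^n(1+s)u.\]
The second relation and its conjugate yield
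\[(q^{2n}-q)\,w=q^n\big(q^n-q+(q^n-1)s\big)u.\]
The first relation now reads $c+(e_1(s+s^*)+e_0)u=0$, where $e_0\in R$ and $e_1=q^n(q^n-1)/(q^{2n}-q)$ is a unit. If $u\ne0$, then the second summand contains two distinct powers of $s$, which is impossible. So $u=0$, and then $w=0$ and $c=0$.
\end{proof}

\begin{remark}\label{rk:order}
Let $g\ge2$. By \eqref{shape}, the series $k$ is determined by a coefficient of $V$. The equations \eqref{system} then express the coefficients of $\bar U$ and $\bar V$ rationally in terms of $x$ and the coefficients of $U$ and $V$. Moreover, $U$ has a prescribed leading term and divides the nonzero Laurent polynomial $VV^*+xz^{-g}P$. Its coefficients are therefore algebraic over the field generated over $K(x)$ by the $2g-2$ non-leading coefficients of $V$. In this sense the system has order $2g-2$.
\end{remark}

\begin{proposition}\label{pr:lax}
The column vector $\Psi=(\psi,\bar\psi)^t$ satisfies
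\[x(1-1/z)\Zh(z)\,\Psi(x,qz)=\cA(z)\Psi(x,z),\qquad \Psi(qx,z)=\cB(z)\Psi(x,z),\]
where
\[\cA=\begin{pmatrix}-V^*&U\\-k\bar U/qz&V/qz\end{pmatrix},\qquad
\cB=\begin{pmatrix}0&1\\-k/z&1+1/z\end{pmatrix}.\]
Moreover, $\det\cA=q^{-1}xz^{-g-1}P(z)$ and $\bar\cA(z)\cB(z)=q\,\cB(qz)\cA(z)$.
\end{proposition}
\begin{proof}
The equation for $\Psi(qx,z)$ is \eqref{three}. To get the equation for $\Psi(x,qz)$, apply both sides of \eqref{gram} to the column $(\bar\psi(z),-\psi(z))^t$ and use \eqref{wronski}. The last two identities follow entry by entry from \eqref{system}.
\end{proof}

Thus $x\mapsto qx$ changes the linear $q$-difference system in $z$ by a rational gauge transformation. This is a discrete isomonodromic deformation in the sense of \cite{JS,OR}.

\subsection{Non-abelian zeta functions}
We use the motivic version of $Z_{X,r}$ from \cite[\S7]{MR}; over $\bF_q$ it is Weng's function. For $n\in\bZ$ put
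\[F_n(x)=\sum_{r\ge1}q^{(1-g)\binom r2}\coeff_{t^n}\big(t^{1-g}Z_{X,r}(t)\big)x^r.\]

\begin{theorem}\label{th:zeta}
Define $U_n$, for $n\in\bZ$, by
\[U_0=U,\qquad U_1=zV^*,\qquad U_{n+2}=(1+z)U_{n+1}-z\,k(q^nx)\,U_n.\]
Then $F_n(x)=\beta(q^nx)+\beta(x)\coeff_{z^n}U_n$.
\end{theorem}
\begin{proof}
Write $\psi=\sum_i\phi_i(z)x^i$. By \eqref{psi0}, for $i\ge1$,
\[\phi_i(z)=\sum_{r_1+\dots+r_l=i}\frac{b_{r_1}\cdots b_{r_l}}{(1-q^{r_1}z)\prod_{a=1}^{l-1}(1-q^{r_a+r_{a+1}})}.\]
In this notation, the explicit formula of \cite[\S7.2]{MR} states that
\[q^{(1-g)\binom r2}t^{1-g}Z_{X,r}(t)=\sum_{i+j=r-1}\phi_i(1/q^it)\,\Zh(q^it)\,\phi_j(q^{i+1}t).\]
Indeed, each term there is a composition of $r-1$ cut into two pieces, and we have reversed the first piece. Expanding at $z=0$, we obtain
\[F_n=\coeff_{z^n}\big(x\Zh(z)\psi(x,qz)\psi(q^nx,1/z)\big).\]
By \eqref{three}, both sequences $\psi(q^nx,1/z)$ and $z^n\psi(q^nx,z)$ satisfy the recursion for $U_n$. Comparing the terms with $n=0,1$ shows that
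\[\beta U_n=x\Zh(z)\psi(x,qz)\psi(q^nx,1/z)-z^n\psi(x,1/qz)\psi(q^nx,z).\]
The subtracted term is $\beta(q^nx)z^n+O(z^{n+1})$, and the theorem follows.
\end{proof}

\section{Curves of genus two}
\begin{proof}[Proof of Theorem \ref{intro3}]
We work over $K'=\bQ(q,\alpha_1,\alpha_2)$ and specialize at the end. Put $s=qz$, so that $s^*=q/s$, and put $\Pi(s)=(s-\alpha_1)(s-\alpha_2)$. Then $z^{-2}P(z)=\Pi\Pi^*/\gamma$, and \eqref{shape} reads
\[U=x(s+s^*)+u_0,\qquad V=xs^2+v_1s+qxk-1.\]
Modulo $x$, the elements $V$ and $sU$ are $-1$ and $-s$. They therefore form a basis of $K'[[x]][s]/(\Pi)$ over $K'[[x]]$. Expanding $sV$ in this basis gives unique series $y=O(x)$, $\kappa=1+O(x)$ and $\eta$ such that
\begin{equation}\label{division}
(s-y)V-\kappa sU=\Pi(s)(xs+\eta).
\end{equation}

\emph{Step 1: reduction modulo $\Pi$.} The elements $U,\bar U,V,s-y,s-\bar y$ are units modulo $\Pi$, and $V/U\equiv\kappa s/(s-y)$. The first equation of \eqref{system} gives $V^*/\bar U\equiv kU/V$. Put $\rho=k/\kappa$ and $\omega=1+\rho y$. Dividing the second equation by $\bar U$, we get
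\[\frac{\bar\kappa s}{s-\bar y}+\rho(s-y)\equiv1+s\pmod\Pi.\]
Clearing the denominator and comparing the coefficients of $s^2$ turns this into
\[\bar\kappa s+(s-\bar y)\big((\rho-1)s-\omega\big)=(\rho-1)\Pi(s).\]
The constant terms give $\bar y\omega=(\rho-1)\gamma$. The linear terms then give $\bar\kappa=\omega\Pi(\bar y)/\gamma$. Therefore
\begin{equation}\label{rok}
\rho=\frac{\gamma+\bar y}{\gamma-y\bar y},\qquad
\omega=\frac{\gamma(1+y)}{\gamma-y\bar y},\qquad
\kappa=\frac{(1+\ul y)\Pi(y)}{\gamma-y\ul y}.
\end{equation}
Write $y=\sum_{n\ge1}y_nx^n$. By \eqref{rok}, the coefficient of $x$ in $k=\rho\kappa$ is $y_1\Pi(q)/q\gamma$. It also equals $(q-1)b_1=P(1)=\Pi(1)\Pi(q)/\gamma$. Hence $y_1=q\Pi(1)$.

\emph{Step 2: reduction modulo $U$.} Setting $s=0$ in \eqref{division} gives
\begin{equation}\label{eta}
\gamma\eta=y-qx\kappa\omega.
\end{equation}
Multiply \eqref{division} by its conjugate and reduce modulo $U$ in $K'((x))[s^{\pm1}]$. Since $VV^*\equiv-x\Pi\Pi^*/\gamma$, we find that $U$ divides $\Pi\Pi^*N$, where
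\[N=(xs+\eta)(xs^*+\eta)+\frac x\gamma(s-y)(s^*-y).\]
At each root of $\Pi\Pi^*$ the value of $U$ is $-1$ modulo $x$, so $U$ is coprime to $\Pi\Pi^*$ and divides $N$. Comparing the coefficients of $s$ and using \eqref{eta}, we get
\[N=(\eta-y/\gamma)U=-\frac{qx\kappa\omega}\gamma\,U.\]
Multiply this by $s$, set $s=y$, and use \eqref{division} at $s=y$. The result is
\[(xy+\eta)(qx+\eta y)=\frac{qx\omega}\gamma\,\Pi(y)(xy+\eta).\]
The coefficient of $x$ in $xy+\eta$ is $(y_1-q)/\gamma\ne0$, so this factor can be cancelled. Substituting \eqref{eta} and \eqref{rok}, we arrive at
\[1+\frac{y^2}{q\gamma x}=\frac\omega\gamma\big(\Pi(y)+\kappa y\big)
=\frac{(1+y)(\gamma+y)\Pi(y)}{(\gamma-y\bar y)(\gamma-y\ul y)}.\]
This is \eqref{painleve}. Together with $k=\rho\kappa$ it gives \eqref{k via y}.

\emph{Step 3: specialization and uniqueness.} The coefficients of $y$ are polynomials in $\alpha_i^{\pm1}$, $q^{\pm1}$ and the $(q^n-1)^{-1}$. Both identities therefore hold for every curve over $\bF_q$, and for Hodge and Poincar\'e series. In these cases $P(1)\ne0$, so $\Pi(1)\ne0$. Multiply \eqref{painleve} by $1+y^2/q\gamma x$. The coefficient of $x$ gives $y_1^2=q\Pi(1)y_1$. For $n\ge2$, the coefficient of $x^n$ expresses $(2y_1/q-\Pi(1))y_n=\pm\Pi(1)y_n$ in terms of $y_1,\dots,y_{n-1}$. So there is at most one solution for each of the two values of $y_1$. For $y_1=0$ it is the zero series.
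\end{proof}

By \eqref{division}--\eqref{eta}, the coefficients of $U$ and $V$ are rational functions of $x,\ul y,y,\bar y$. Theorem \ref{th:zeta} thus recovers all the non-abelian zeta functions of a genus two curve from the single series $y$.

\begin{remark}\label{rk:standard}
Put $y=\sqrt\gamma\,w$, $a=\alpha_1/\sqrt\gamma$, $b=-\sqrt\gamma$ and $c=\sqrt{-qx}$. Then \eqref{painleve} becomes
\[(w\bar w-1)(w\ul w-1)=\frac{(w-a)(w-a^{-1})(w-b)(w-b^{-1})}{(1-w/c)(1+w/c)},\]
and each step multiplies $c$ by $q^{1/2}$. This is the discrete Painlev\'e~V equation in its usual multiplicative form. Equivalently, the functions $w(qx)$ and $w(x)$ solve the $q$-Painlev\'e system with symmetry $E_6^{(1)}$ of \cite{Sa}, in the form \cite[(1.1), (1.2)]{WO}. In the notation used there, $t^2=qx$, $\{b_1,\dots,b_4\}=\{a^{\pm1},b^{\pm1}\}$, $b_5^2=-1/q$ and $b_6^2=-1$.
\end{remark}

\section{Transcendence}
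\subsection{Linear equations}
The following argument is a $q$-analogue of the theorem of Harris and Sibuya \cite{HS} on functions $f$ such that both $f$ and $1/f$ satisfy linear differential equations.

\begin{proof}[Proof of Theorem \ref{intro4}(1)]
Let $\vee$ be the automorphism $v\mapsto1/v$ of $\bQ(v)$. Then $\Zh^\vee(1/z)=q^{1-g}\Zh(z)$ and $b_j^\vee=-q^{(1-g)j}b_j$. By \eqref{psi0}, the series $h=\psi^\vee(q^{g-1}x,1/z)$ satisfies
\[h(z)=1+\sum_{j\ge1}b_jx^jh(q^j)\frac{q^jz}{1-q^jz}.\]
So $h\in W$. Lemma \ref{lm:W}(2), whose proof is valid over $\bQ(v)$, gives $h=h(\infty)\psi$. Setting $z=0$, we obtain
\begin{equation}\label{dual}
\beta^\vee(q^{g-1}x)\,\beta(x)=1.
\end{equation}

Suppose that $\beta$ satisfies a linear $q$-difference equation over $F=\bQ(v,x)$. Then the series $\sigma^i\beta$, $i\in\bZ$, span a finite-dimensional $F$-vector space. By \eqref{dual}, so do their inverses. The field they generate is the function field of a normal projective variety over $F$. On this variety the poles of all the functions $(\sigma^i\beta)^{\pm1}$ are bounded by one divisor, so the divisors of the $\sigma^i\beta$ take finitely many values. Two of them coincide. Hence $e=\sigma^N\beta/\beta$ is algebraic over $F$ for some $N\ge1$.

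Write $e=\sum e_nx^n$ and $\beta=\sum\beta_nx^n$. Eisenstein's theorem on algebraic power series, applied at the place $v=\infty$, gives a constant $C$ with $\deg_ve_n\le Cn$. The recursion
$(q^{Nn}-1)\beta_n=\sum_{i\ge1}e_i\beta_{n-i}$
then gives $\deg_v\beta_n\le Cn$. But $\cM(n,0)$ is nonempty of dimension $(g-1)n^2$, so $\deg_v\beta_n=(g-1)n(n+1)$. This is a contradiction.
\end{proof}

Linear dependence is preserved under specialization. So for $g\ge2$ there is also no linear equation for $\beta$ with coefficients in $K(x)$, that is, no universal linear recursion of Weng--Zagier type.

\subsection{Minimal order}
\begin{proof}[Proof of Theorem \ref{intro4}(2)]
By Remark \ref{rk:order}, all $\sigma^ik$ with $i\ge0$ lie in a field of transcendence degree at most $2g-2$ over $K(x)$. It remains to show that the first $2g-2$ of them are algebraically independent.

Let $\cO\subset K$ be the localization of $\bQ(q)[p_1,\dots,p_g]$ at the prime element $P(1)$. It is a discrete valuation ring with uniformizer $b_1$. Over its residue field we have $P=(1-z)(1-qz)P_0$, where $P_0$ is the generic Weil polynomial of degree $2g-2$. So $\Zh$ reduces to the Laurent polynomial $Q=z^{1-g}P_0$, and $Q(q^i)\ne0$ for all $i\ge1$.

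All the $b_r$ are divisible by $b_1$ in $\cO$, so \eqref{psi0} gives $\beta\equiv1+\sum_rb_rx^r$ modulo $b_1^2$. Hence $(k-1)/b_1$ lies in $\cO[[x]]$ and reduces to $(\sigma-1)B$, where
\[B=\sum_{r\ge1}Q(q)Q(q^2)\cdots Q(q^{r-1})\,x^r.\]
Suppose that there is a polynomial relation among the $2g-2$ shifts of $(k-1)/b_1$. We can scale it so that its coefficients lie in $\cO[x]$ and are not all divisible by $b_1$. It then reduces to a nontrivial relation among the shifts of $(\sigma-1)B$. This contradicts Proposition \ref{pr:app} with $n=g-1$.
\end{proof}

In particular, for indeterminate $q,\alpha_1,\alpha_2$ the series $y$ and $\bar y$ of Theorem \ref{intro3} are algebraically independent. So $y$ is neither an algebraic nor a Riccati solution of \eqref{painleve}.

\section{Appendix. A linear $q$-difference equation}
Let $C$ be an algebraically closed field of characteristic zero, and let $q\in C^*$ be not a root of unity. Let $Q=\sum_{i=-n}^nc_iz^i\in C[z^{\pm1}]$, where $n\ge1$, $c_nc_{-n}\ne0$, and $Q(q^i)\ne0$ for all $i\ge1$. The series $B=\sum_{r\ge1}Q(q)\cdots Q(q^{r-1})x^r$ satisfies
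\begin{equation}\label{inhom}
DB=1,\qquad D=x^{-1}-Q(\sigma).
\end{equation}

\begin{lemma}\label{lm:irr}
The difference module $M=C(x)[\sigma^{\pm1}]/C(x)[\sigma^{\pm1}]D$ is irreducible, and \eqref{inhom} has no solution in $C(x)$.
\end{lemma}
\begin{proof}
Let $\cD$ be the algebra generated by $x^{\pm1}$ and $\sigma^{\pm1}$, with $\sigma x=qx\sigma$. The module $M_0=\cD/\cD D$ is a free $C[x^{\pm1}]$-lattice of rank $2n$ in $M$, so it suffices to prove that $M_0$ is simple.

Over $C[\sigma^{\pm1}]$, the module $M_0$ has generators $x^i$, $i\in\bZ$, and relations $x^{i-1}=Q(q^{-i}\sigma)x^i$. It is therefore torsion-free of rank one. If $M_0$ is not simple, it has a simple quotient that is torsion over $C[\sigma^{\pm1}]$. This quotient contains an eigenvector $e$ of $\sigma$. The vectors $x^ie$ have distinct eigenvalues, so they form a basis of it. The image of $1$ is a nonzero finite combination of them that is killed by $D$. This is impossible, because $x^{-1}$ lowers the lowest exponent and $Q(\sigma)$ does not.

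A rational solution of \eqref{inhom} has no pole in $C^*$: an extreme pole in a $q$-orbit could not cancel, since $c_nc_{-n}\ne0$. So it is a Laurent polynomial. But $B$ is the only solution in $C((x))$, and it has infinitely many nonzero terms.
\end{proof}

\begin{proposition}\label{pr:app}
The series $\sigma^i(\sigma-1)B$, for $0\le i<2n$, are algebraically independent over $C(x)$.
\end{proposition}
\begin{proof}
The class of $\sigma-1$ in the irreducible module $M$ is nonzero, so $2n$ consecutive shifts of it form a basis of $M$. Our series are therefore obtained from the entries of $Y=(\sigma^{-n}B,\dots,\sigma^{n-1}B)^t$ by an invertible affine transformation over $C(x)$. It suffices to show that the ideal $I$ of polynomial relations among these entries is zero. We use the standard argument on unipotent radicals (cf.\ \cite{Be}) and the Picard--Vessiot theory of \cite[Chapter 1]{PS}.

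Write \eqref{inhom} as $\sigma Y=AY+a$ with $A\in\GL_{2n}(C(x))$. Consider the ring $C(x)[\mathsf Y,\mathsf Z,\det\mathsf Z^{-1}]$, where $\mathsf Y$ is a vector and $\mathsf Z$ a square matrix of indeterminates, with $\sigma\mathsf Y=A\mathsf Y+a$ and $\sigma\mathsf Z=A\mathsf Z$. The ideal generated by $I$ is a proper difference ideal. Choose a maximal difference ideal containing it. The quotient is a Picard--Vessiot ring.

Its Galois group $G$ acts faithfully on the affine space of solutions $\mathsf Y+\mathsf Zc$, $c\in C^{2n}$. By Lemma \ref{lm:irr}, the linear part of this action is irreducible, so the image of $G$ in $\GL_{2n}(C)$ is reductive. The translations in $G$ form an invariant subspace of $C^{2n}$. If this subspace is zero, then $G$ is reductive and fixes a point of the affine space. This point is a solution over $C(x)$, contrary to Lemma \ref{lm:irr}. So $G$ contains all translations. Every $f\in I$ therefore vanishes at $\mathsf Y+\mathsf Zc$ for all $c\in C^{2n}$. Since $\mathsf Z$ is invertible, $f=0$.
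\end{proof}

\end{document}
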